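\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[bookmarks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{que}[thm]{Question}
\newcommand{\mc}{\mathcal}
\newcommand{\restrict}{\upharpoonright}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}

\begin{document}
\title{A sharp law of computationally weak subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that from every Martin-L\"of random set one can delete $o(\sqrt n)$ of the elements below $n$ so that what remains computes no Martin-L\"of random set. This is optimal: a computable bound $f$ on the number of deletions can be met if and only if $\liminf f(n)/\sqrt n>0$. We also show that for each computable $g(n)=o(n)$, every Martin-L\"of random set has a subset with at least $g(n)$ elements below $n$, for all large $n$, that computes no set of positive effective Hausdorff dimension.
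\end{abstract}

\section{Introduction}

Suppose an adversary inspects a random set $X\subseteq\omega$, removes some of its elements, and hands us the resulting set $Y$. We would like to compute a random set from $Y$, and we may choose our algorithm after $Y$ has been chosen. How much must the adversary remove in order to defeat us?

In this article we determine the answer. We prove (Theorem \ref{law}) that every 1-random, i.e., Martin-L\"of random, set $X$ has a subset $Y$ that computes no 1-random set and satisfies
\[
	|(X\setminus Y)\cap[0,n)|=o(\sqrt n).
\]
No fixed computable function that is $o(\sqrt n)$ can serve as the bound, for any 1-random $X$ (Corollary \ref{threshold}). Moreover, the theorem becomes false if 1-randomness is replaced by computable randomness in either the hypothesis or the conclusion (Theorems \ref{hyp} and \ref{concl}).

Kjos-Hanssen \cite{KH} proved that each Schnorr 2-random set has an infinite subset computing no 1-random set. He observed that majority voting prevents such a subset from being very dense, and asked whether 1-randomness of $X$ is enough. Kjos-Hanssen and Liu \cite{KL} showed that it is. Their subset even computes no set of positive effective Hausdorff dimension; this comes from a general theorem on bounded enumerations, which applies to all sets that are not effectively compressible. In both papers the only guarantee about the size of the subset is that it is infinite. Besides the result above, we show (Theorem \ref{dim}) that a subset of a 1-random set avoiding positive dimension can be made to exceed any computable sublinear rate of growth. Linear growth is impossible.

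There is also earlier work in which elements may be added as well as removed. Freer and Kjos-Hanssen \cite{FK} showed that if $f$ is computable and $f(n)/\sqrt n\to\infty$ effectively, then any \emph{single} Turing functional can be defeated by changing a weakly 3-random set in at most $f(n)$ of its first $n$ places, for $n$ ranging over an infinite computable set. Greenberg and Miller \cite{GM} built a set of effective Hausdorff dimension 1 that computes no 1-random set; by \cite{GMSW}, it differs from \emph{some} 1-random set on a set of density zero. Our theorem treats all functionals at once, applies to every 1-random set, and uses deletions only.

The set $Y$ will be the intersection point of a nested sequence of balls with 1-random centers. If some functional could not be defeated by shrinking the current ball, then the 1-random members of a smaller ball would all compute the same 1-random set, or would all fail the same difference test. A coupling argument rules out both possibilities.

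\section{Sparse deletions}

We identify subsets of $\omega$ with binary sequences, and $n$ with $\{0,\dots,n-1\}$. The prefix relation is $\preceq$, while $\subseteq$ always means inclusion of sets. Fair-coin measure is $\mu$, and $\mu_\sigma$ is $\mu$ conditioned on the cylinder $[\sigma]$. We write $K$ for prefix-free complexity, so $Z$ is 1-random iff $K(Z\restrict n)\ge n-O(1)$. Other standard facts about randomness can be found in \cite{DH}. The letters $\eps$ and $\delta$ denote positive rationals.

\begin{df}
For $D,X\subseteq\omega$, let
\[
	\|D\|=\Bigl(\sum_{n\ge1}\frac{|D\cap n|^2}{n(n+1)}\Bigr)^{1/2},
	\qquad
	B(X,\eps)=\{Y\subseteq X:\|X\setminus Y\|\le\eps\}.
\]
\end{df}

The function $\|\cdot\|$ is monotone and subadditive. Since $\sum_{m\ge n}\frac1{m(m+1)}=\frac1n$, for finite $D$ the number $\|D\|^2$ is a rational that can be computed from $D$, and for all $D$,
\begin{equation}\label{tail}
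	\frac{|D\cap n|^2}{n}\le\sum_{m\ge n}\frac{|D\cap m|^2}{m(m+1)}\le\|D\|^2 .
\end{equation}
Thus if $Y\in B(X,\eps)$ then $|(X\setminus Y)\cap n|$ is at most $\eps\sqrt n$ and is $o(\sqrt n)$. In particular $Y\restrict n=X\restrict n$ for $n<\eps^{-2}$.

The ball $B(X,\eps)$ is the image of the $\Pi^0_1$ class $\{D:\|D\|\le\eps\}$ under $D\mapsto X\setminus D$. Hence it is compact, and by effective compactness, if $\mc U$ is a $\Sigma^0_1$ class then so is $\{X:B(X,\eps)\subseteq\mc U\}$, uniformly.

The next lemma uses the bit-by-bit coupling familiar from Marton's work on concentration of measure \cite{Marton}. We also need control of the intersection of the two coupled sets.

\begin{lem}\label{coupling}
Let $0<\theta\le1/2$ and $|\sigma|\ge\theta^{-2}$. Let $\nu$ be a probability measure with a density $\varphi$ with respect to $\mu_\sigma$ such that $|\varphi-1|\le\theta$. There are jointly distributed random variables $R,R'$, with distributions $\mu_\sigma,\nu$, such that
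\begin{enumerate}
\item[(a)] $\E\|R\sd R'\|^2\le6\theta^2$, and
\item[(b)] $\P(R\cap R'\in\mc L)\le2\theta^2+2\mu_\sigma(\mc L)$ for each open class $\mc L$.
\end{enumerate}
\end{lem}

\begin{proof}
Both sets begin with $\sigma$. Let $u_i$, $i\ge|\sigma|$, be independent and uniform on $[0,1]$. Given $\tau=R'\restrict i$, let $p_i=\nu([\tau1])/\nu([\tau])$, and put $i\in R$ iff $u_i<1/2$, and $i\in R'$ iff $u_i<p_i$. The distributions are as required. Let $a_i=|p_i-1/2|$, with $a_i=0$ for $i<|\sigma|$.

Let $M_i$ be the conditional expectation of $\varphi$, under $\mu_\sigma$, given the first $i$ bits. Then $M_i\ge1/2$ and $a_i$ is the value of $|M_{i+1}-M_i|/(2M_i)$ at $R'$, a quantity that depends only on the first $i$ bits. By orthogonality of martingale increments,
\[
	S:=\sum_i\E a_i^2=\sum_{i\ge|\sigma|}\int\frac{(M_{i+1}-M_i)^2}{4M_i}\,d\mu_\sigma
	\le\frac12\int(\varphi-1)^2\,d\mu_\sigma\le\frac{\theta^2}2 .
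\]

(a) Let $\xi_i$ be the indicator of $i\in R\sd R'$. Given the earlier $u_j$, its mean is $a_i$. Hence $\E(\sum_{i<n}(\xi_i-a_i))^2\le\sum_{i<n}\E a_i$. Hardy's inequality says that $\sum_{n\ge1}(\frac1n\sum_{i<n}a_i)^2\le4\sum_ia_i^2$. Writing $\xi_i=a_i+(\xi_i-a_i)$, and then using Cauchy--Schwarz, we get
\[
	\E\|R\sd R'\|^2\le8S+2\sum_{i\ge|\sigma|}\frac{\E a_i}{i+1}
	\le8S+2\sqrt{S/|\sigma|}\le6\theta^2 .
\]

(b) Let $Q=R\cap R'$ and $q_i=\P(i\in Q\mid Q\restrict i)$ for $i\ge|\sigma|$. Then $q_i$ is a conditional expectation of $\min(1/2,p_i)$, so $\E(q_i-1/2)^2\le\E a_i^2$. The relative entropy (with natural logarithms) of a coin of bias $q$ with respect to a fair coin is at most $4(q-1/2)^2$. By the chain rule, the distribution of each $Q\restrict m$ has relative entropy at most $4S$ with respect to the corresponding marginal of $\mu_\sigma$. Apply the entropy inequality $\int f\,d\alpha\le D(\alpha\,\|\,\beta)+\ln\int e^f\,d\beta$ to the indicator $f$ of a clopen class $\mc L$. This gives
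\[
	\P(Q\in\mc L)\le4S+\ln\bigl(1+(e-1)\mu_\sigma(\mc L)\bigr)\le2\theta^2+2\mu_\sigma(\mc L).
\]
The bound passes to increasing unions, and hence to open classes.
\end{proof}

Two nearby sets have a common nearby subset, namely their intersection. This is how we pass from arbitrary changes to deletions; a similar device occurs in Bar-Joseph and Ben-Or's analysis of coin-flipping games \cite{BB}.

\begin{lem}\label{boundary}
For each $\eps$ there are $N\in\omega$ and a rational $\gamma\in(0,1/4]$ with the following property. Suppose $|\sigma|\ge N$, the open classes $\mc A_0,\mc A_1,\dots$ are pairwise disjoint with $\mu_\sigma(\mc A_j)\le1/3$, and $\mc L$ is open with $\mu_\sigma(\mc L)\le\gamma$. Then
\[
	\mc J=\{X:(\exists j)\ B(X,\eps)\subseteq\mc A_j\cup\mc L\}
\]
satisfies $\mu_\sigma(\mc J)\le1-\gamma$.
\end{lem}

\begin{proof}
Choose a rational $0<\theta\le1/2$ with $(10+6\eps^{-2})\theta^2<2\theta/9$. Let $\gamma=\theta^2$ and $N\ge\theta^{-2}$, and suppose $\mu_\sigma(\mc J)>1-\gamma$. Then $\mc J\setminus\mc L$ has $\mu_\sigma$-measure greater than $1-2\gamma\ge1/2$ and is covered by the $\mc A_j$. So some union $\mc A=\mc A_0\cup\dots\cup\mc A_r$ has $1/3\le\mu_\sigma(\mc A)\le2/3$. Apply Lemma \ref{coupling} with $\varphi=1+\theta(\mathbf 1_{\mc A}-\mu_\sigma(\mc A))$. We have
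\begin{equation}\label{gap}
	\P(R'\in\mc A)-\P(R\in\mc A)=\theta\mu_\sigma(\mc A)(1-\mu_\sigma(\mc A))\ge2\theta/9 .
\end{equation}
The four statements
\[
	R\in\mc J\setminus\mc L,\qquad R'\in\mc J\setminus\mc L,\qquad
	R\cap R'\notin\mc L,\qquad\|R\sd R'\|\le\eps
\]
fail with probabilities at most $2\theta^2$, $4\theta^2$, $4\theta^2$, and $6\theta^2\eps^{-2}$, respectively. When all four hold, $R\cap R'$ lies in both $B(R,\eps)$ and $B(R',\eps)$, so it belongs to the same $\mc A_j$ as $R$ and to the same $\mc A_j$ as $R'$. In that case $R\in\mc A$ iff $R'\in\mc A$. This contradicts \eqref{gap}, by the choice of $\theta$.
\end{proof}

\begin{df}
A class $\mc C\subseteq2^\omega$ is \emph{confined} if there are uniformly $\Sigma^0_1$ classes $\mc A^k_j$ and $\mc L^k$, each of measure at most $2^{-k}$, such that for every $k$,
\begin{enumerate}
\item[(1)] the classes $\mc A^k_j$, $j\in\omega$, are pairwise disjoint, and
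\item[(2)] $\mc C\subseteq\mc A^k_j\cup\mc L^k$ for some $j$.
\end{enumerate}
\end{df}

We do not require that $j$ can be found effectively. For example, every singleton is confined.

\begin{thm}\label{unconfined}
If $X$ is 1-random, then the class of 1-random members of $B(X,\eps)$ is not confined.
\end{thm}

\begin{proof}
Suppose it is. After shifting $k$ and adding a component of a universal Martin-L\"of test to $\mc L^k$, we may assume that the classes $\mc A^k_j,\mc L^k$ confine all of $B(X,\eps)$. Take $N,\gamma$ from Lemma \ref{boundary}. For $|\sigma|\ge N$, let $k$ be least with $2^{|\sigma|-k}\le\gamma$, and let
\[
	\mc J_\sigma=\{W\in[\sigma]:(\exists j)\ B(W,\eps)\subseteq\mc A^k_j\cup\mc L^k\}.
\]
These classes are uniformly $\Sigma^0_1$, we have $\mu_\sigma(\mc J_\sigma)\le1-\gamma$, and $X\in\mc J_\sigma$ whenever $\sigma\prec X$.

Now iterate, in the manner of Ku\v cera \cite{Kucera}. Generate $\mc J_\sigma$ by a prefix-free set $C_\sigma$ of extensions of $\sigma$, uniformly c.e.\ in $\sigma$. Let $S_0=\{0,1\}^N$ and $S_{n+1}=\bigcup_{\sigma\in S_n}C_\sigma$. The open class generated by $S_n$ contains $X$ and has measure at most $(1-\gamma)^n$. So $X$ is not 1-random.
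\end{proof}

\begin{df}[Franklin and Ng \cite{FN}]
A \emph{difference test} for a measure $\lambda$ consists of uniformly $\Sigma^0_1$ classes $\mc U_n,\mc V_n$ with $\lambda(\mc U_n\setminus\mc V_n)\le2^{-n}$. It \emph{captures} the members of $\bigcap_n(\mc U_n\setminus\mc V_n)$. When no measure is mentioned, $\lambda=\mu$.
\end{df}

Part (a) below is akin to results of Hirschfeldt, Jockusch, Kuyper, and Schupp \cite{HJKS} on the sets computable from all coarse descriptions of a random set.

\begin{cor}\label{two}
Let $X$ be 1-random and let $\mc C$ be the class of 1-random members of $B(X,\eps)$.
\begin{enumerate}
\item[(a)] There are no Turing functional $\Psi$ and 1-random $Z$ with $\Psi^W=Z$ for all $W\in\mc C$.
\item[(b)] No difference test captures every member of $\mc C$.
\end{enumerate}
\end{cor}

\begin{proof}
We show that in either case $\mc C$ would be confined. It suffices to treat all sufficiently large $k$.

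(a) For strings $z$ of length $2k$, the classes $\mc E_z=\{W:z\preceq\Psi^W\}$ are disjoint. The $z$ with $\mu(\mc E_z)>2^{-k}$ can be enumerated, and there are fewer than $2^k$ of them, so they have $K(z)\le k+O(\log k)$. For large $k$, the string $Z\restrict2k$ is not among them. Let $\mc A^k_z$ be obtained by enumerating $\mc E_z$ for as long as the measure stays at most $2^{-k}$, and let $\mc L^k$ be empty.

(b) Let $\mc U=\mc U_{2k+1}$ and $\mc V=\mc V_{2k+1}$. Enumerate $\mc U$ as a disjoint union of cylinders. Put these into $\mc A^k_0$ until it has measure exactly $2^{-k}$, then into $\mc A^k_1$, and so on, subdividing cylinders as needed. At most $2^k$ classes are completed at a finite stage. When $\mc A^k_j$ is completed, wait for a clopen approximation $\mc V[s]$ to $\mc V$ with $\mu(\mc A^k_j\setminus\mc V[s])\le2^{-2k}$, and put $\mc A^k_j\setminus\mc V[s]$ into $\mc L^k$. The wait ends because $\mu(\mc U\setminus\mc V)<2^{-2k}$. Thus $\mu(\mc L^k)\le2^{-k}$, and $\mc U\setminus\mc V\subseteq\mc A^k_j\cup\mc L^k$, where $\mc A^k_j$ is the first class that is never completed.
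\end{proof}

\section{Diagonalization}

We shall compress the outputs of a functional by a greedy covering procedure. Barmpalias and Wang \cite{BW} use a procedure of this kind to show that weakly 2-random sets compute no perfect tree with only random paths. The connection between the width of such trees and difference tests is studied by Barmpalias and Zhang \cite{BZ}.

\begin{lem}\label{cover}
Let $\lambda$ be a Bernoulli measure with rational parameter, let $t>0$ be rational, and let $\mc G_z$, $z\in\{0,1\}^\ell$, be $\Sigma^0_1$ classes. Uniformly in these data we can enumerate a set $H\subseteq\{0,1\}^\ell$ with $|H|\le1/t$ such that
\[
	\lambda\Bigl(\mc G_z\setminus\bigcup_{y\in H}\mc G_y\Bigr)\le t\qquad\text{for all }z\in\{0,1\}^\ell .
\]
\end{lem}

\begin{proof}
Maintain a clopen class $\mc C\subseteq\bigcup_{y\in H}\mc G_y$, initially empty. At stage $s$ consider each $z$ in turn. If $\lambda(\mc G_z[s]\setminus\mc C)>t$, put $z$ into $H$ and add $\mc G_z[s]$ to $\mc C$. Each such action raises $\lambda(\mc C)$ by more than $t$, so there are at most $1/t$ actions. After the last one, $\lambda(\mc G_z\setminus\mc C)\le t$ for all $z$.
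\end{proof}

Throughout this section fix a Turing functional $\Phi$ and $c\in\omega$. We regard $\Phi$ as a computable monotone map on strings, so that $\Phi^Y=\bigcup_n\Phi^{Y\restrict n}$ is a finite or infinite binary sequence.

\begin{df}
A \emph{condition} is a pair $\fp=(W,\delta)$ with $W$ 1-random. We write $(W',\delta')\le(W,\delta)$ if $W'\subseteq W$ and $\|W\setminus W'\|+\delta'\le\delta$. A condition $\fp$ \emph{defeats} $(\Phi,c)$ if for each $Y\in B(\fp)$, the sequence $\Phi^Y$ is finite or has a prefix $z$ with $K(z)<|z|-c$.
\end{df}

\begin{thm}\label{dense}
For each condition $\fp_0$ there is a condition $\fp\le\fp_0$ that defeats $(\Phi,c)$.
\end{thm}

We prove Theorem \ref{dense} by contradiction, through a sequence of lemmas. Assume that no $\fp\le\fp_0$ defeats $(\Phi,c)$. For any set $W$, random or not, consider the tree
\[
	T(W,\delta)=\{z: z\preceq\Phi^Y\text{ for some }Y\subseteq W\text{ with }\|W\setminus Y\|<\delta\}.
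\]
The witness $Y$ can always be chosen with $W\setminus Y$ finite, so this tree is c.e.\ in $W$, uniformly. The relation $\le$ is transitive, and $\fq\le\fp$ implies $B(\fq)\subseteq B(\fp)$ and $T(\fq)\subseteq T(\fp)$.

\begin{lem}\label{fix}
If $\fp$ is a condition and $z\in T(\fp)$, then there is a $\fq\le\fp$ such that $z\preceq\Phi^Y$ for all $Y\in B(\fq)$.
\end{lem}

\begin{proof}
Let $\fp=(W,\delta)$. Take a witness $W'$ for $z$ that differs finitely from $W$, and $u$ with $z\preceq\Phi^{W'\restrict u}$. Then $W'$ is 1-random. For small $\delta'$ we have $(W',\delta')\le\fp$, and by \eqref{tail} all members of $B(W',\delta')$ extend $W'\restrict u$.
\end{proof}

\begin{lem}\label{perfect}
Let $\fp\le\fp_0$. Each $z\in T(\fp)$ satisfies $K(z)\ge|z|-c$ and has two incomparable extensions in $T(\fp)$.
\end{lem}

\begin{proof}
The complexity bound follows from Lemma \ref{fix} and our assumption. For every $(W,\delta)\le\fp_0$ the tree $T(W,\delta)$ is infinite, as otherwise $(W,\delta/2)$ would defeat $(\Phi,c)$.

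Suppose such a tree has no two incomparable elements. Then it consists of the prefixes of one sequence $Z$, which is 1-random by the complexity bound. For each 1-random $W'\in B(W,\delta/2)$ we have $(W',\delta/2)\le(W,\delta)$, so $T(W',\delta/2)$ is an infinite subtree of $T(W,\delta)$. By enumerating it, $W'$ computes $Z$, uniformly in $W'$. This contradicts Corollary \ref{two}(a).

Now given $z\in T(\fp)$, take $\fq$ as in Lemma \ref{fix}. There are two incomparable strings in $T(\fq)$. Both are comparable with $z$, so both extend $z$.
\end{proof}

Let $w_\fp(\ell)$ be the number of strings of length $\ell$ in $T(\fp)$. For $\fp\le\fp_0$, Lemma \ref{perfect} shows that $w_\fp$ is nondecreasing and unbounded. For $e$ in the halting problem $0'$, let $s_e$ be the stage at which $e$ is enumerated.

\begin{lem}\label{wide}
If $\fp\le\fp_0$ then $w_\fp(s_e)\ge4^e$ for infinitely many $e\in0'$.
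\end{lem}

\begin{proof}
Let $\fp=(W,\delta)$, and suppose $w_\fp(s_e)<4^e$ for all $e\in0'$ with $e\ge e_0$. Given a 1-random $W'\in B(W,\delta/2)$ and $e\ge e_0$, enumerate $T(W',\delta/2)$ until $4^e$ strings of some common length $\ell$ have appeared. This happens by Lemma \ref{perfect}. Then $w_\fp(\ell)\ge4^e$, so if $e\in0'$ then $s_e<\ell$. Thus all these $W'$ compute $0'$ by a single functional. Since $0'$ computes a 1-random set, this contradicts Corollary \ref{two}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{dense}]
Write $\fp_0=(X,2\delta)$, and define $\Sigma^0_1$ classes
\[
	\mc G_z=\{W:z\in T(W,\delta)\},\qquad\mc V=\bigcup\{\mc G_z:K(z)<|z|-c\}.
\]
For $e\in0'$, let $\mc O_e$ consist of the sets that belong to $\mc G_z$ for at least $4^e$ strings $z$ of length $s_e$. For $e\notin0'$, let $\mc O_e$ be empty. These classes are uniformly $\Sigma^0_1$.

We claim that $\mu(\mc O_e\setminus\mc V)\le2^{-e}$ for all $e$ beyond some $e_1$. We may assume $e\in0'$ and $s_e\ge2e$, since otherwise $\mc O_e$ is empty. Lemma \ref{cover}, with $\ell=s_e$ and $t=2^{e-s_e}$, yields a set $H_e$ of at most $2^{s_e-e}$ strings. As $s_e$ can be computed from $e$, each $z\in H_e$ is described by $e$ together with $s_e-e$ bits giving its place in the enumeration. So $K(z)\le|z|-e+O(\log e)$, and for large $e$ we get $\mc G_z\subseteq\mc V$ for all $z\in H_e$. Consequently
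\[
	4^e\mu(\mc O_e\setminus\mc V)\le\sum_{|z|=s_e}\mu(\mc G_z\setminus\mc V)\le2^{s_e}t=2^e,
\]
which proves the claim.

Hence $\mc U_n=\bigcup_{e>n+e_1}\mc O_e$ and $\mc V_n=\mc V$ form a difference test. If $W\in B(X,\delta)$ is 1-random, then $(W,\delta)\le\fp_0$. So $W\notin\mc V$ by Lemma \ref{perfect}, and $W\in\mc U_n$ for all $n$ by Lemma \ref{wide}. This contradicts Corollary \ref{two}(b).
\end{proof}

\section{A sharp law of weak subsets}

\begin{thm}[Sharp Law of Computationally Weak Subsets]\label{law}
For each 1-random set $X$ and each $\eps>0$ there is a set $Y\subseteq X$ with $\|X\setminus Y\|\le\eps$ that computes no 1-random set. In particular, $|(X\setminus Y)\cap n|$ is $o(\sqrt n)$ and is at most $\eps\sqrt n$ for all $n$.
\end{thm}

\begin{proof}
List all pairs $(\Phi,c)$. By Theorem \ref{dense} there are conditions $(X,\eps)=\fp_0\ge\fp_1\ge\cdots$ such that $\fp_{s+1}$ defeats the $s$th pair. The balls $B(\fp_s)$ are nested, compact, and nonempty, so they have a common member $Y$. If $\Phi^Y$ is infinite, then for each $c$ it has a prefix $z$ with $K(z)<|z|-c$, so it is not 1-random. The last assertion follows from \eqref{tail}.
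\end{proof}

For the converse we quantify the remark on majority functions in \cite{KH}.

\begin{cor}\label{threshold}
For computable $f:\omega\to\omega$, the following are equivalent.
\begin{enumerate}
\item[(1)] $\liminf_nf(n)/\sqrt n>0$.
\item[(2)] Every 1-random $X$ has a subset $Y$ that computes no 1-random set and satisfies $|(X\setminus Y)\cap n|\le f(n)$ for all $n$.
\item[(3)] Some 1-random $X$ has such a subset.
\end{enumerate}
\end{cor}

\begin{proof}
If (1) holds, then for small enough $\eps$ we have $\lfloor\eps\sqrt n\rfloor\le f(n)$ for all $n$, so Theorem \ref{law} gives (2). Clearly (2) implies (3).

Suppose (1) fails. We can compute $n_0<n_1<\cdots$ with $n_{k+1}\ge2n_k+2$ and $f(n_{k+1})+1\le2^{-k}\sqrt{n_{k+1}}$, and intervals $J_k\subseteq[n_k,n_{k+1})$ of odd length at least $n_{k+1}/2$. Let $\Psi^X(k)$ be the majority bit of $X$ on $J_k$. Since $\Psi$ is total and preserves $\mu$, it preserves 1-randomness. Each value of $|X\cap J_k|$ has probability $O(|J_k|^{-1/2})$. So the event that $|X\cap J_k|$ is within $f(n_{k+1})$ of $|J_k|/2$ has probability $O(2^{-k})$, and a 1-random $X$ lies in only finitely many of these events. Hence if $|(X\sd Y)\cap n|\le f(n)$ for all $n$, then $\Psi^Y$ differs finitely from $\Psi^X$ and is 1-random. So (3) fails.
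\end{proof}

Recall that $X$ is \emph{computably random} if every computable, nonnegative, rational-valued martingale is bounded along $X$. We next show that this notion cannot replace 1-randomness on either side of Theorem \ref{law}. Let
\[
	I_i=[2^i,2^{i+1}),\qquad v_i(X)=2^{-i/2}\bigl(|X\cap I_i|-2^{i-1}\bigr).
\]
Say that $Y$ is \emph{near} $X$ if $|(X\sd Y)\cap n|=O(\sqrt n)$. In that case $v_i(X)-v_i(Y)$ is bounded. By the central limit theorem, for fixed $j$ the probability that $v_i>j$ has a positive limit as $i\to\infty$, and likewise for $v_i<-j$.

\begin{thm}\label{hyp}
There is a computably random set $X$ such that every $Y$ near $X$ computes $0'$, and hence computes a 1-random set.
\end{thm}

\begin{proof}
Let $\mc F_i=\{v_i>K(i)\}$ and $\mc E_{i,j}=\{v_i>j\}$. By Hoeffding's inequality $\mu(\mc F_i)\le2^{-K(i)}$, so $r(a)=\sum_{i\ge a}\mu(\mc F_i)$ tends to $0$. At stage $s$ we have a prefix $\sigma$ of $X$, of some length $2^a$, and a computable rational-valued martingale $d\ge0$ with
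\begin{equation}\label{inv}
	d(\sigma)+r(a)<1 .
\end{equation}
We start with $d=0$ and $a$ large.

\emph{Stage $s$.} Add to $d$ a positive rational multiple of the $s$th computable martingale (in some noneffective list), small enough to preserve \eqref{inv}. Fix a rational $q$ with $d(\sigma)<q<1-r(a)$. For $W\in[\sigma]$ and $i\ge a$, let $d_i(W)=1$ if $d(W\restrict m)\ge1$ for some $m\in[2^a,2^i]$, and $d_i(W)=d(W\restrict2^i)$ otherwise. Under $\mu_\sigma$ the $d_i$ form a bounded supermartingale, so $d_{i+1}-d_i\to0$ in $L^1$. Also $d_i$ is independent of $\mc E_{i,j}$ and has mean at most $d(\sigma)$. Thus for each $j$ there is a least $i=i(j)\ge\max(a,j)$ such that $\mc E_{i,j}$ is nonempty and the mean of $d_{i+1}$ over $[\sigma]\cap\mc E_{i,j}$ is less than $q$.

The function $j\mapsto i(j)$ is computable, so $K(i(j))=O(\log j)$. Choose $j$ so large that $j\ge3K(i(j))$ and the enumeration of $0'\cap s$ is complete by stage $j$. Let $i_s=i(j)$. The events $\mc F_i$ with $a\le i<i_s$ are independent of $[\sigma]\cap\mc E_{i_s,j}$, so the mean over this class of
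\[
	d_{i_s+1}+\sum_{a\le i<i_s}\mathbf 1_{\mc F_i}+r(i_s+1)
\]
is less than $q+r(a)<1$. Choose a member of the class at which this sum is less than $1$, and let its prefix of length $2^{i_s+1}$ be the new $\sigma$. Then \eqref{inv} holds again.

The current martingale $d$ stays below $1$ throughout, so $X$ is computably random. We have $v_i(X)>3K(i)$ if $i$ is some $i_s$, and $v_i(X)\le K(i)$ for all other large $i$. If $Y$ is near $X$ then, as $K(i)\to\infty$, the $Y$-c.e.\ set $\{i:v_i(Y)>2K(i)\}$ differs finitely from $\{i_0<i_1<\cdots\}$. So $Y$ can enumerate the latter set. The largest of any $s+1$ of its elements is at least $i_s$, and therefore suffices to compute $0'\cap s$.
\end{proof}

\begin{thm}\label{concl}
There is a 1-random set $X$ such that every $Y$ near $X$ computes a computably random set.
\end{thm}

\begin{proof}
Start with a $\Pi^0_1$ class $\mc P_{\varnothing}$ of positive measure consisting of 1-random sets. Given $\Pi^0_1$ classes $\mc P_\rho$ of positive measure for $\rho\in\{0,1\}^j$, find $i_j\ge j$ such that all the classes
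\[
	\mc P_{\rho b}=\mc P_\rho\cap\{(-1)^bv_{i_j}>j\},\qquad b\in\{0,1\},
\]
have positive measure. Approximating each $\mc P_\rho$ by a clopen class shows that any sufficiently large $i_j$ will do. Having positive measure is a $\Sigma^0_2$ property of a $\Pi^0_1$ class, so $0'$ can carry out the search.

Let $X\in\bigcap_j\mc P_{0''\restrict j}$. If $Y$ is near $X$, then for large $j$ the sign of $v_{i_j}(Y)$ gives $0''(j)$. Hence $0''\le_TY\oplus0'\le_TY'$. Nies, Stephan, and Terwijn \cite{NST} showed that every $Y$ with $Y'\ge_T0''$ computes a computably random set.
\end{proof}

\section{A law for effective dimension}

The \emph{effective Hausdorff dimension} of $Z$ is $\liminf_nK(Z\restrict n)/n$. If $Y\subseteq X$, then $X\restrict n$ is described by $Y\restrict n$ and $n-|Y\cap n|$ further bits. For 1-random $X$ this gives $K(Y\restrict n)\ge|Y\cap n|-O(1)$. So a subset of positive lower density itself has positive dimension, and the following theorem fails for $g(n)=\lfloor\eps n\rfloor$.

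\begin{thm}\label{dim}
Let $g:\omega\to\omega$ be computable with $g(n)=o(n)$. Each 1-random set $X$ has a subset $Y$ such that $|Y\cap n|\ge g(n)$ for all large $n$, and every $Z\le_TY$ has effective Hausdorff dimension $0$.
\end{thm}

We use Mathias forcing with dense reservoirs, as Harrison-Trainor, Liu, and Lutz \cite{HLL} do for cone avoidance. Our reservoirs will be random, so that the following theorem applies to them.

\begin{thm}[Franklin and Ng \cite{FN}]\label{fn}
A set is captured by no difference test iff it is 1-random and does not compute $0'$.
\end{thm}

\begin{df}
For $j\ge1$, a \emph{$j$-reservoir} is a set $A_1\cap\dots\cap A_j$ such that $A_1\oplus\dots\oplus A_j$ is 1-random and does not compute $0'$. A \emph{reservoir} is a $j$-reservoir for some $j$.
\end{df}

Let $W$ be a $j$-reservoir, let $p=2^{-j}$, and let $\lambda_p$ be Bernoulli measure with parameter $p$. Finite variants of $W$ are $j$-reservoirs. No difference test for $\lambda_p$ captures $W$, since its preimage under the intersection map would contradict Theorem \ref{fn}. In particular $W$ has density $p$. If $R_2,\dots,R_k$ are independent with distribution $\lambda_p$, then $W\cap R_2\cap\dots\cap R_k$ is almost surely a $jk$-reservoir. This follows from van Lambalgen's theorem and the relativized theorem of Sacks that if $A\not\ge_T0'$ then $A\oplus B\not\ge_T0'$ for almost all $B$ (see \cite{DH}).

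Fix a computable $h:\omega\to\omega$ with $h(i)=o(2^i)$. A set $Y$ is \emph{large} if $|Y\cap I_i|\ge h(i)$ for all $i$. A string is large if it has some length $2^b$ and satisfies these inequalities for $i<b$. For a large reservoir $W$ and $a\in\omega$, define the nonempty compact class
\[
	[W,a]=\{Y\subseteq W: Y\text{ is large and }Y\restrict2^a=W\restrict2^a\}.
\]

\begin{lem}\label{thin}
Given $\Phi$, $k\ge2$, and $[W,a]$ as above, there are a large reservoir $W'$ and $a'$ such that $[W',a']\subseteq[W,a]$ and for each $Y\in[W',a']$, the sequence $\Phi^Y$ is finite or has a prefix $z$ with $|z|\ge k$ and $K(z)\le3|z|/k$.
\end{lem}

\begin{proof}
Suppose not. Say $W$ is a $j$-reservoir and $p=2^{-j}$. Let $\mc G_z$ be the class of all $R$ for which there is a large string $\tau\succeq W\restrict2^a$ with $\{m:\tau(m)=1\}\subseteq R$ and $z\preceq\Phi^\tau$. It is $\Sigma^0_1$ and closed under supersets. Our assumption has two consequences.
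\begin{enumerate}
\item[(i)] If $W\in\mc G_z$ and $|z|\ge k$, then $K(z)>3|z|/k$. Otherwise, take a witness $\tau$, of length $2^{a'}$, and obtain $W'$ by replacing $W\restrict2^{a'}$ with $\tau$.
\item[(ii)] Each reservoir $W'\in[W,a]$ lies in $\bigcup_{|z|=\ell}\mc G_z$ for every $\ell$. Otherwise $\Phi^Y$ is finite for all $Y\in[W',a]$.
\end{enumerate}
We build a difference test for $\lambda_p$ that captures $W$. Let $n\ge a$ be large, and put $\ell=k4^n$ and $t=2^{-2\cdot4^n}$. Take $H$ from Lemma \ref{cover} and let $\mc V_n=\bigcup_{z\in H}\mc G_z$. Each $z\in H$ has $K(z)\le2\cdot4^n+O(\log n)\le3\ell/k$. So $W\notin\mc V_n$ by (i).

Given a set $R=R_1$, choose $R_2,\dots,R_k$ independently as follows: each agrees with $R$ below $2^n$, and contains each other number independently with probability $p$. Let $R^*=R_1\cap\dots\cap R_k$ and
\[
	\mc U_n=\Bigl\{R:\P\Bigl(R^*\in\bigcup_{|z|=\ell}\mc G_z\Bigr)>1-2^{-kn-1}\Bigr\}.
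\]
These classes are uniformly $\Sigma^0_1$. The set $W^*$ is almost surely a reservoir. For $i\ge n$, the number $|W^*\cap I_i|$ is binomial with mean $p^{k-1}|W\cap I_i|\sim p^k2^i$. By the Chernoff bound there is a constant $\beta>0$ such that, for large $n$, the probability that $W^*$ is not large is at most $\sum_{i\ge n}\exp(-\beta2^i)<2^{-kn-1}$. So $W\in\mc U_n$ by (ii).

It remains to bound the measure of $\mc E=\mc U_n\setminus\mc V_n$. Let $R$ have distribution $\lambda_p$. Given their common first $2^n$ bits, $R_1,\dots,R_k$ are independent and identically distributed. By Jensen's inequality they all lie in $\mc E$ with probability at least $\lambda_p(\mc E)^k$. The probability that $R\in\mc U_n$ and $R^*\notin\bigcup_{|z|=\ell}\mc G_z$ is at most $2^{-kn-1}$. Outside that event, if all the $R_i$ lie in $\mc E$, then they all lie in a single class $\mc G_z\setminus\mc V_n$ with $|z|=\ell$. Each string of length $2^n$ has probability at least $2^{-j2^n}$, so this class has conditional measure at most $t2^{j2^n}$ given the first $2^n$ bits. Therefore
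\[
	\lambda_p(\mc E)^k\le2^{-kn-1}+2^\ell\bigl(t2^{j2^n}\bigr)^k
	=2^{-kn-1}+2^{-k4^n+jk2^n}\le2^{-kn}
\]
for large $n$. Dropping finitely many $n$, we have a difference test for $\lambda_p$ that captures $W$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dim}]
Write $X=X_0\oplus X_1$. If $X_0\ge_T0'$, then $X_1$ is 2-random by van Lambalgen's theorem, and so does not compute $0'$. Hence some $X_b$ is a 1-reservoir. Let $h(i)=\max\{g(n):n<2^{i+3}\}$, with finitely many values changed to $0$ so that $X_b$ is large.

Starting from $[X_b,0]$, apply Lemma \ref{thin} to each pair $(\Phi,k)$ in turn, and let $Y_0$ belong to all the resulting compact classes. Every set computable from $Y_0$ has effective Hausdorff dimension $0$. The set $Y=\{2m+b:m\in Y_0\}\subseteq X$ is Turing equivalent to $Y_0$. For large $i$ and $2^{i+2}\le n<2^{i+3}$ we have $|Y\cap n|\ge|Y_0\cap I_i|\ge h(i)\ge g(n)$.
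\end{proof}

Theorems \ref{law} and \ref{dim} concern the two ends of the scale of dimensions. We do not know what happens between them.

\begin{que}
Let $0<\alpha<1$. Does every 1-random set have a subset of positive lower density that computes no set of effective Hausdorff dimension greater than $\alpha$? If so, how large can the density be?
\end{que}

\begin{thebibliography}{99}
\bibitem{BB} Z. Bar-Joseph and M. Ben-Or, \emph{A tight lower bound for randomized synchronous consensus}, Proc. 17th ACM Symposium on Principles of Distributed Computing (1998), 193--199.
\bibitem{BW} G. Barmpalias and W. Wang, \emph{Pathwise-randomness and models of second-order arithmetic}, arXiv:2104.12066.
\bibitem{BZ} G. Barmpalias and X. Zhang, \emph{Dimensionality and randomness}, arXiv:2405.06961.
\bibitem{DH} R. G. Downey and D. R. Hirschfeldt, \emph{Algorithmic Randomness and Complexity}, Springer, 2010.
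\bibitem{FN} J. N. Y. Franklin and K. M. Ng, \emph{Difference randomness}, Proc. Amer. Math. Soc. \textbf{139} (2011), 345--360.
\bibitem{FK} C. E. Freer and B. Kjos-Hanssen, \emph{Randomness extraction and asymptotic Hamming distance}, Log. Methods Comput. Sci. \textbf{9} (3:27) (2013), 1--14.
\bibitem{GM} N. Greenberg and J. S. Miller, \emph{Diagonally non-recursive functions and effective Hausdorff dimension}, Bull. Lond. Math. Soc. \textbf{43} (2011), 636--654.
\bibitem{GMSW} N. Greenberg, J. S. Miller, A. Shen, and L. B. Westrick, \emph{Dimension 1 sequences are close to randoms}, Theoret. Comput. Sci. \textbf{705} (2018), 99--112.
\bibitem{HLL} M. Harrison-Trainor, L. Liu, and P. Lutz, \emph{Coding information into all infinite subsets of a dense set}, arXiv:2306.01226.
\bibitem{HJKS} D. R. Hirschfeldt, C. G. Jockusch, Jr., R. Kuyper, and P. E. Schupp, \emph{Coarse reducibility and algorithmic randomness}, J. Symb. Log. \textbf{81} (2016), 1028--1046.
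\bibitem{KH} B. Kjos-Hanssen, \emph{A strong law of computationally weak subsets}, J. Math. Log. \textbf{11} (2011), 1--10; arXiv:1408.1967.
\bibitem{KL} B. Kjos-Hanssen and L. Liu, \emph{Extracting randomness within a subset is hard}, Eur. J. Math. \textbf{6} (2020); arXiv:1602.03690.
\bibitem{Kucera} A. Ku\v cera, \emph{Measure, $\Pi^0_1$-classes and complete extensions of PA}, Lecture Notes in Math. \textbf{1141}, Springer, 1985, 245--259.
\bibitem{Marton} K. Marton, \emph{A simple proof of the blowing-up lemma}, IEEE Trans. Inform. Theory \textbf{32} (1986), 445--446.
\bibitem{NST} A. Nies, F. Stephan, and S. A. Terwijn, \emph{Randomness, relativization and Turing degrees}, J. Symb. Log. \textbf{70} (2005), 515--535.
\end{thebibliography}

\end{document}
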